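\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We obtain two sharp results relating the masses of balls to the geometry of a measure in $\R^d$. The first says that a Reifenberg flat set of dimension $n$ is approximated by planes with relative error $O(\ve(r))$ at scale $r$ if and only if it supports a measure whose doubling ratios differ from those of $\R^n$ by $O(\ve(r)^2)$. In particular, the optimal regularity in the theorems of David--Kenig--Toro and Preiss--Tolsa--Toro on $\alpha$-H\"older doubling measures is $C^{1,\alpha/2}$, for $0<\alpha<2$.

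The second result is a sharp form of Marstrand's density theorem. For non-integer $s\in(1,d)$, let $\Lambda(s,d)$ be the least possible quotient of the upper and lower $s$-densities of a measure in $\R^d$. We show that
$$\log\Lambda(s,d)\approx s-\lfloor s\rfloor,$$
with constants depending only on $d$.
\end{abstract}

\title[Doubling measures, flatness, and Marstrand's theorem]{Doubling measures, optimal flatness, and the gap in Marstrand's density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

For a Radon measure $\mu$ in $\R^d$ and $s>0$, write
$$\Theta^{s,*}(x,\mu)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s},\qquad
\Theta^s_*(x,\mu)=\liminf_{r\to0}\frac{\mu(B(x,r))}{r^s}.$$
The equality of these two densities is a very rigid condition. In the next statement, the first conclusion is due to Marstrand \cite{Mar} and the second to Preiss \cite{Pr}.

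\begin{theorema*}
Let $\mu\neq0$ satisfy $0<\Theta^s_*(x,\mu)=\Theta^{s,*}(x,\mu)<\infty$ for $\mu$-a.e.\ $x$. Then $s$ is an integer and $\mu$ is $s$-rectifiable.
\end{theorema*}

To obtain smoothness instead of rectifiability, one needs uniform control on the masses of balls. Let $\Sigma=\supp\mu$. For $x\in\Sigma$ and $r>0$, the doubling defect of $\mu$ is
$$\Delta^s_\mu(x,r)=\sup_{1/2\le t\le1}\left|\frac{\mu(B(x,tr))}{\mu(B(x,r))}-t^s\right|.$$
Given an integer $n\geq1$, the flatness of $\Sigma$ is measured by
$$b\beta_\Sigma(x,r)=\inf_P\frac1r\max\Bigl(\sup_{y\in\Sigma\cap B(x,r)}\dist(y,P),\ \sup_{y\in P\cap B(x,r)}\dist(y,\Sigma)\Bigr),$$
where $P$ ranges over the affine $n$-planes. We call a non-empty closed set $\Sigma$ \emph{$\eta$-Reifenberg flat} if $b\beta_\Sigma(x,r)\le\eta$ for all $x\in\Sigma$ and $0<r\le1$. The work of Kenig and Toro \cite{KT} and of David, Kenig and Toro \cite{DKT} gives a qualitative equivalence between these two quantities.

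\begin{theoremb*}
Let $\Sigma$ be $\eta$-Reifenberg flat, with $\eta$ small enough. Then $b\beta_\Sigma(x,r)\to0$ locally uniformly as $r\to0$ if and only if $\Sigma$ is the support of a Radon measure $\mu$ such that $\Delta^n_\mu(x,r)\to0$ locally uniformly.
\end{theoremb*}

One says that $\mu$ is \emph{$\alpha$-H\"older doubling} if, for each compact $K\subset\Sigma$,
$$\Delta^n_\mu(x,r)\le C_K\,r^\alpha\qquad\mbox{for $x\in K$ and $0<r\le1$.}$$
These measures were studied in codimension one in \cite{DKT}. The general result is due to Preiss, Tolsa and Toro \cite{PTT}.

\begin{theoremc*}
For every $\alpha>0$ there is $\beta>0$ such that the support of an $\alpha$-H\"older doubling measure is a $C^{1,\beta}$ submanifold outside a closed set of $\HH^n$ measure zero. The exceptional set is empty if $n\le2$.
\end{theoremc*}

For $n\geq3$ an exceptional set may occur, as the cone of Kowalski and Preiss \cite{KP} shows.

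Theorems B and C leave open the problem of finding the exact relation between the two rates of decay, and in particular the best exponent $\beta$. To our knowledge neither has been determined. We solve this problem in every dimension and codimension. For $0<\gamma<1$, a \emph{$\gamma$-modulus} is a positive non-decreasing function $\ve(r)$ such that $\ve(r)/r^\gamma$ is non-increasing.

\begin{theorem}\label{teoflat}
Let $1\le n<d$ and $0<\gamma<1$. There is $\eta=\eta(d,\gamma)>0$ such that, for every $\eta$-Reifenberg flat set $\Sigma\subset\R^d$ and every $\gamma$-modulus $\ve$, the following are equivalent:
\begin{itemize}
\item[(a)] There is $C$ such that $b\beta_\Sigma(x,r)\le C\,\ve(r)$ for all $x\in\Sigma$ and $0<r\le1$.
\item[(b)] There are $C$ and a Radon measure $\mu$ with support $\Sigma$ such that $\Delta^n_\mu(x,r)\le C\,\ve(r)^2$ for all $x\in\Sigma$ and $0<r\le1$.
\end{itemize}
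\end{theorem}

Quantitative forms of the two implications are given in Propositions \ref{propoflat} and \ref{propomeas}. The first of these is local, and it yields the following.

\begin{coro}\label{coroholder}
Let $1\le n<d$ and $0<\alpha<2$. Then Theorem C holds with $\beta=\alpha/2$, and with no larger exponent.
\end{coro}

Some restriction on the modulus is necessary. The area measure of the unit sphere in $\R^3$ has zero defect for $r\le 2$, while $b\beta(x,r)\approx r$ for small $r$. We do not settle the endpoint $\alpha=2$, where our result gives $C^{1,\gamma}$ for all $\gamma<1$.

The idea behind the proof comes from Tolsa's characterization of $1$-rectifiable measures by a square function of densities \cite{To1}; see also \cite{CGLT} and \cite{TT}. In \cite{To1}, length is transported along a sequence of approximating polygons by inverse orthogonal projections. A bend of angle $\beta$ changes the transported mass of a ball only by a relative amount $\beta^2$. The oscillation of the density, which acts linearly, can then be separated from the geometry and estimated by Littlewood--Paley theory.

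We use this separation in two ways. The implication (a)$\Rightarrow$(b) carries out the same transport in dimension $n$. For the converse we show that the quadratic term, which is an error term in \cite{To1}, cannot be cancelled by any choice of density. The density enters only through convolutions, so it can be eliminated by commuting two of them. What remains is a quadratic equation for the height of $\Sigma$ over a plane. The main new step is a Liouville theorem for this equation.

\medskip
The same Liouville theorem gives our second result. For $0<s<d$, let $\Lambda(s,d)$ be the infimum of the numbers $L$ for which some Radon measure $\mu$ in $\R^d$ satisfies
$$0<\Theta^{s,*}(x,\mu)\le L\,\Theta^s_*(x,\mu)<\infty$$
on a set of positive $\mu$-measure. Marstrand's theorem and a compactness argument give $\Lambda(s,d)>1$ for non-integer $s$, but they say nothing about the size of the gap as $s$ approaches an integer. For versions of Marstrand's theorem in other metrics, see \cite{DM} and \cite{Go}. We determine the order of the gap for all $s$.

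\begin{theorem}\label{teogap}
For non-integer $s\in(0,d)$, with constants depending only on $d$,
$$\log\Lambda(s,d)\approx\begin{cases}1&\mbox{if $s<1$,}\\ s-\lfloor s\rfloor&\mbox{if $s>1$.}\end{cases}$$
\end{theorem}

Thus the gap closes linearly as $s$ decreases to a positive integer, and it stays open as $s$ increases to one. The linear lower bound is the main point. The constants in the lower bound come from compactness and are not explicit.

The paper is organized as follows. Section \ref{secprelim} collects known facts, and Section \ref{seccomp} contains two compactness lemmas. In Section \ref{secmain} we state the Main Lemma and deduce from it the implication (b)$\Rightarrow$(a) and Corollary \ref{coroholder}. The Main Lemma is proved in Sections \ref{seclimit} and \ref{secliouville}. Section \ref{secmeas} contains the construction of the measure in (b). The two bounds in Theorem \ref{teogap} are proved in Sections \ref{seclower} and \ref{secupper}.

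\section{Preliminaries}\label{secprelim}

Balls are closed, and $v_n$ is the volume of the unit ball of $\R^n$. Constants $c,C$ may change from line to line, and $C_A$ may also depend on $A$. We write $y=(y',y'')\in\R^n\times\R^{d-n}$ and identify $\R^n$ with $\R^n\times\{0\}$. The spectrum of a function of polynomial growth is the support of its Fourier transform.

\subsection{The coefficients $b\beta$}

When $b\beta_\Sigma(x,r)$ is small, $P(x,r)$ denotes a minimizing plane. If $x,y\in\Sigma$ and $B(x,r)\subset B(y,\rho)$, then
\begin{equation}\label{eqangle}
b\beta_\Sigma(x,r)\le\frac\rho r\,b\beta_\Sigma(y,\rho),\qquad
\measuredangle\bigl(P(x,r),P(y,\rho)\bigr)\le C\,\frac\rho r\,b\beta_\Sigma(y,\rho).
\end{equation}
We will use the following two results.

\begin{theorem}\label{teoreif}
Let $\Sigma\subset\R^d$ be closed, $x_0\in\Sigma$ and $R>0$.
\begin{itemize}
\item[(a)] There is $\eta(d)>0$ such that, if $b\beta_\Sigma(x,r)\le\eta(d)$ for all $x\in\Sigma\cap B(x_0,R)$ and $r\le R$, then $\Sigma$ contains a homeomorphic copy of an $n$-dimensional ball.
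\item[(b)] If $0<\gamma<1$ and $b\beta_\Sigma(x,r)\le Cr^\gamma$ for the same $x$ and $r$, then $\Sigma$ is a $C^{1,\gamma}$ submanifold near $x_0$.
\end{itemize}
\end{theorem}

Part (a) is Reifenberg's theorem; see \cite[Theorem 1.1]{DT}. For (b), see \cite[Proposition 9.1]{DKT}.

\subsection{Uniform measures}

A non-zero measure $\nu$ is \emph{$s$-uniform} if $\nu(B(x,r))=c\,r^s$ for all $x\in\supp\nu$ and $r>0$. It is \emph{flat} if it is a multiple of $\HH^n$ on an $n$-plane. The next statements are due to Marstrand and Preiss \cite{Mar}, \cite{Pr}; see \cite[Chapters 3 and 6]{DL}.

\begin{theorem}\label{teounif}
Let $\nu$ be $s$-uniform in $\R^d$, with $s>0$ and $0\in\supp\nu$.
\begin{itemize}
\item[(a)] The number $s$ is an integer $n\le d$, and $\nu$ has a flat tangent measure at some point of its support.
\item[(b)] There is $\eta_*(d)>0$ such that $\nu$ is flat whenever $b\beta_{\supp\nu}(0,\rho)\le\eta_*$ for all large $\rho$.
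\end{itemize}
\end{theorem}

We also need \cite[Lemma 14.7]{Mat}. Suppose that $0<\Theta^{s,*}(x,\mu)\le L\,\Theta^s_*(x,\mu)<\infty$ on a set of positive measure. Then some tangent measure $\nu\ne0$ of $\mu$, suitably normalized, satisfies
\begin{equation}\label{eqtan}
r^s\le\nu(B(x,r))\le L\,r^s\qquad\mbox{for all $x\in\supp\nu$ and $r>0$.}
\end{equation}

\section{A compactness argument}\label{seccomp}

The arguments in this section are of a known type; compare \cite{KT}, \cite{PTT} and \cite{To2}. For a sequence of measures $\mu_j$ we write $\Sigma_j=\supp\mu_j$.

\begin{lemma}\label{lemconv}
Suppose that $0\in\Sigma_j$, that $\mu_j(B(0,1))=v_n$, and that for every $A$
$$\sup\bigl\{\Delta^n_{\mu_j}(x,r):x\in\Sigma_j\cap B(0,A),\ r\le A\bigr\}\to0.$$
Then, for all $r$ and $A$, we have $\mu_j(B(x,r))\to v_nr^n$ uniformly in $x\in\Sigma_j\cap B(0,A)$. A subsequence converges weakly to an $n$-uniform measure, and its supports converge locally in Hausdorff distance to the support of the limit.
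\end{lemma}

\begin{proof}
For fixed $r,\rho>0$, iterating the hypothesis shows that
$$\mu_j(B(x,r))/\mu_j(B(x,\rho))\to(r/\rho)^n$$
uniformly in $x\in\Sigma_j\cap B(0,A)$. Since $B(0,\rho-A)\subset B(x,\rho)\subset B(0,\rho+A)$ and $\rho$ can be taken arbitrarily large, the first assertion follows. It gives local upper bounds for $\mu_j$, and lower bounds for the masses of balls centered on $\Sigma_j$. These imply the other assertions.
\end{proof}

\begin{lemma}\label{lemprop}
For every $\eta>0$ there is $\delta=\delta(d,\eta)>0$ with the following property. Suppose that $x_0\in\Sigma=\supp\mu$, that $b\beta_\Sigma(x_0,2R)\le\delta$, and that $\Delta^n_\mu(x,r)\le\delta$ for $x\in\Sigma\cap B(x_0,2R)$ and $r\le R$. Then
$$b\beta_\Sigma(x,r)\le\eta\qquad\mbox{for all $x\in\Sigma\cap B(x_0,R)$ and $r\le R$.}$$
\end{lemma}

\begin{proof}
We may assume that $\eta\le\eta_*/2$, $x_0=0$ and $R=1$. If the lemma fails, there are counterexamples $\mu_j$ with $\delta=1/j$. Choose $x_j\in\Sigma_j\cap B(0,1)$ and $r_j\le1$ such that $b\beta_{\Sigma_j}(x_j,r_j)>\eta$ and $b\beta_{\Sigma_j}(x_j,r)\le\eta$ for $2r_j\le r\le1$. By \eqref{eqangle}, $r_j\to0$.

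Rescale $B(x_j,r_j)$ to the unit ball and apply Lemma \ref{lemconv}. The limit $\nu$ is $n$-uniform, and $b\beta_{\supp\nu}(0,\rho)\le2\eta$ for $\rho\geq2$. By Theorem \ref{teounif} (b), $\nu$ is flat. The convergence of the supports then gives $b\beta_{\Sigma_j}(x_j,r_j)\to0$ along a subsequence, a contradiction.
\end{proof}

\section{The Main Lemma}\label{secmain}

\subsection{Statement of the Main Lemma}

The next result says that a measure cannot bend, or change its dimension, by more than its doubling defect allows.

\begin{mainlemma}\label{mainlemma}
Let $1\le n\le d$, $0<\gamma<1$ and $C_0>0$. Let $\mu_j$ be Radon measures in $\R^d$ with $0\in\Sigma_j$, let $e_j\to0$ be positive numbers, and let $|s_j-n|\le e_j^2$. Suppose that for every $A\geq1$ the following hold:
\begin{itemize}
\item[(i)] For $j$ large enough, $b\beta_{\Sigma_j}(x,r)\le C_0\,e_j\max(1,r)^\gamma$ for all $x\in\Sigma_j\cap B(0,A)$ and $r\le A$.
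\item[(ii)] $\sup\bigl\{\Delta^{s_j}_{\mu_j}(x,r):x\in\Sigma_j\cap B(0,A),\ r\le A\bigr\}=o(e_j^2)$.
\end{itemize}
Then
$$b\beta_{\Sigma_j}(0,1)=o(e_j)\qquad\mbox{and}\qquad s_j-n=o(e_j^2).$$
\end{mainlemma}

We postpone its proof to Sections \ref{seclimit} and \ref{secliouville}.

\subsection{The flatness estimate}

We pass from the Main Lemma to an estimate by the scaling method of Simon \cite{Si}.

\begin{propo}\label{propoflat}
Let $1\le n\le d$ and $0<\gamma<1$. There are $\eta,C>0$, depending only on $d$ and $\gamma$, with the following property. Let $x_0\in\Sigma=\supp\mu$, let $\ve$ be a $\gamma$-modulus, and suppose that
$$b\beta_\Sigma(x,r)\le\eta,\qquad\Delta^n_\mu(x,r)\le\ve(r)^2\qquad\mbox{for $x\in\Sigma\cap B(x_0,R)$, $r\le R$.}$$
Then
$$b\beta_\Sigma(x,r)\le C\bigl(\ve(r)+(r/R)^\gamma\bigr)\qquad\mbox{for $x\in\Sigma\cap B(x_0,R/2)$, $r\le R$.}$$
\end{propo}

\begin{proof}
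We take $x_0=0$ and $R=1$. Suppose that there are counterexamples $\mu_j$, with moduli $\ve_j$, for $\eta=1/j$ and $C=4j$. For $|x|<1$ and $r\le1$ put
$$\phi_j(x,r)=\ve_j(r)+\Bigl(\frac r{1-|x|}\Bigr)^\gamma+\kappa_j,\qquad
M_j=\sup_{x\in\Sigma_j,\,|x|<1,\,r\le1}\frac{b\beta_{\Sigma_j}(x,r)}{\phi_j(x,r)}.$$
If $\kappa_j>0$ is small enough, then $j\le M_j<\infty$. Choose $(x_j,r_j)$ where the quotient is at least $M_j/2$, and set $e_j=M_j\,\phi_j(x_j,r_j)$. Then
\begin{equation}\label{eqpick}
e_j/2\le b\beta_{\Sigma_j}(x_j,r_j)\le1/j.
\end{equation}
In particular $e_j\to0$ and $r_j/(1-|x_j|)\to0$.

Fix $A\geq1$, and let $x\in\Sigma_j\cap B(x_j,Ar_j)$ and $\rho\le A$. For large $j$ we have $1-|x|\geq(1-|x_j|)/2$, and therefore
$$b\beta_{\Sigma_j}(x,\rho r_j)\le M_j\,\phi_j(x,\rho r_j)\le2e_j\max(1,\rho)^\gamma.$$
Also,
$$\Delta^n_{\mu_j}(x,\rho r_j)\le A^{2\gamma}\ve_j(r_j)^2\le A^{2\gamma}e_j^2/M_j^2.$$
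After rescaling $B(x_j,r_j)$ to the unit ball, the Main Lemma applies with $s_j=n$. It gives $b\beta_{\Sigma_j}(x_j,r_j)=o(e_j)$, which contradicts \eqref{eqpick}.
\end{proof}

\begin{proof}[\bf Proof of (b)$\Rightarrow$(a) in Theorem \ref{teoflat}]
Apply Proposition \ref{propoflat} at each point of $\Sigma$, with $R=1$ and a multiple of $\ve$. The term $r^\gamma$ is absorbed because $r^\gamma\le\ve(r)/\ve(1)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coroholder}]
Let $x_0\in\Sigma$ lie outside the exceptional set of Theorem C. Then $\Sigma$ is $C^1$ near $x_0$, so Proposition \ref{propoflat} applies for small $R$, with $\gamma=\alpha/2$ and $\ve(r)=Cr^\gamma$. By Theorem \ref{teoreif} (b), $\Sigma$ is $C^{1,\gamma}$ near $x_0$.

Conversely, let $\Sigma$ be a closed $C^{1,\gamma}$ submanifold. Over its tangent plane at $x$ it is locally the graph of a function $f$ with $|f(u)|\le C|u|^{1+\gamma}$ and $|Df(u)|\le C|u|^\gamma$. Hence
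$$\HH^n(\Sigma\cap B(x,r))=v_nr^n\bigl(1+O(r^{2\gamma})\bigr)$$
locally uniformly, and $\HH^n|_\Sigma$ is $\alpha$-H\"older doubling. To see that the exponent is optimal, take the graph of a $C^{1,\gamma}$ function which is not $C^{1,\gamma'}$ on any open set, for any $\gamma'>\gamma$.
\end{proof}

\section{The limiting equation}\label{seclimit}

We begin the proof of the Main Lemma. It suffices to obtain its conclusions along a subsequence, so we may assume that
$$(s_j-n)/e_j^2\to\lambda\in[-1,1].$$
We normalize so that $\mu_j(B(0,1))=v_n$, and rotate so that the plane $P_j(0,1)$ for $\Sigma_j$ is parallel to $\R^n$. Each estimate involving $A$ below holds for $j$ large, depending on $A$.

\subsection{The height function}

\begin{lemma}\label{lemheight}
After passing to a subsequence, there is a continuous function $h:\R^n\to\R^{d-n}$ with $|h(u)|\le C(1+|u|)^{1+\gamma}$ such that, for every $A$:
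\begin{itemize}
\item[(a)] $\sup_{y\in\Sigma_j\cap B(0,A)}|e_j^{-1}y''-h(y')|\to0$.
\item[(b)] For each $u\in\R^n$ with $|u|\le A$ there is $y\in\Sigma_j$ with $|y-u|\le C_Ae_j$ and $|y'-u|\le e_j^3$.
\end{itemize}
Moreover, $\mu_j\to\HH^n|_{\R^n}$ weakly.
\end{lemma}

\begin{proof}
We sum \eqref{eqangle} over dyadic scales and use (i). For $1\le r\le A$ this gives $\measuredangle(P_j(0,r),\R^n)\le Ce_jr^\gamma$, with $C$ independent of $A$. Hence
\begin{equation}\label{eqgrowth}
|y''|\le Ce_j(1+|y|)^{1+\gamma}\qquad\mbox{for $y\in\Sigma_j\cap B(0,A)$.}
\end{equation}
In the same way,
\begin{equation}\label{eqlog}
\measuredangle(P_j(x,r),\R^n)\le C_A\,e_j(1+|\log r|)\qquad\mbox{for $x\in\Sigma_j\cap B(0,A)$, $r\le2A$.}
\end{equation}
Taking $r=|x-y|$, we deduce that
\begin{equation}\label{eqholder}
|x''-y''|\le C_A\,e_j\,|x-y|^{1/2}\qquad\mbox{for $x,y\in\Sigma_j\cap B(0,A)$.}
\end{equation}

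To prove (b), start from a point $y\in\Sigma_j$ with $|y-u|\le C_Ae_j$, which exists by the flatness in $B(0,2A)$. Suppose that $\rho=|y'-u|>e_j^3$. By \eqref{eqlog}, the angle between $P_j(y,2\rho)$ and $\R^n$ tends to zero with $j$, uniformly in such $\rho$. So this plane contains a point $p$ with $p'=u$ and $|p-y|\le3\rho/2$. By (i), some $\wt y\in\Sigma_j$ lies within $\rho/2$ of $p$. Thus $|\wt y'-u|\le\rho/2$ and $|\wt y-y|\le2\rho$. Iterating, we obtain (b) after finitely many steps.

Let $y_j(u)$ be the point given by (b), and put $h_j(u)=y_j(u)''/e_j$. By \eqref{eqholder},
$$|h_j(u)-h_j(v)|\le C_A(|u-v|+e_j)^{1/2}.$$
By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous function $h$. Its growth follows from \eqref{eqgrowth}, and (a) follows from \eqref{eqholder}.

Finally, $\Delta^n_{\mu_j}\le\Delta^{s_j}_{\mu_j}+|s_j-n|$, so Lemma \ref{lemconv} applies. Any weak limit has support $\R^n$ and gives mass $v_nr^n$ to each ball of radius $r$ centered there. So it is Lebesgue measure on $\R^n$.
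\end{proof}

\subsection{Elimination of the density}

Let $a$ be a real radial Schwartz function on $\R^n$. A smooth radial function is a smooth function of $|z|^2$, so we may write its Laplacian as $\nabla^2a(z)=\psi(|z|^2)$; in this section and the next, $\nabla^2$ denotes the Laplacian. Define
$$k_a(z)=\psi'(|z|^2),\qquad\ell(a)=\int_{\R^n}\nabla^2a(z)\,\log|z|\,dz,$$
and
\begin{equation}\label{eqF}
F_a(u)=\int_{\R^n}k_a(u-v)\,|h(u)-h(v)|^2\,dv-\lambda\,\ell(a).
\end{equation}

\begin{lemma}\label{lemeq}
For all real radial Schwartz functions $a$ and $b$,
\begin{equation}\label{eqcomm}
b*F_a=a*F_b.
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ has polynomial growth, a cutoff argument reduces the lemma to compactly supported $a$ and $b$. Take $A$ so large that both are supported in $B(0,A/8)$. Let $\bar\mu_j$ be the image of $\mu_j|_{B(0,A)}$ under $y\mapsto y'$. We claim that
\begin{equation}\label{eqclaim}
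e_j^{-2}\,(\nabla^2a)*\bar\mu_j\to-F_a\qquad\mbox{uniformly on $\R^n\cap B(0,A/4)$.}
\end{equation}
Given $u$ in this set, let $x\in\Sigma_j$ be the point provided by Lemma \ref{lemheight} (b). We compute
$$I_j=\int\psi(|x-y|^2)\,d\mu_j(y)$$
in two ways. All the error terms will be uniform in $u$.

First we use the doubling hypothesis. Let $\delta_j=o(e_j^2)$ be the supremum in (ii), and let $m_j=\mu_j(B(x,1))$. By Lemma \ref{lemconv}, $m_j\to v_n$. Iterating (ii), for $0<\rho\le A$ we get
$$\mu_j(B(x,\rho))=m_j\,\rho^{s_j}\exp\bigl(O(\delta_j(1+|\log\rho|))\bigr)=m_j\,\rho^{s_j}+O(\delta_j).$$
Therefore
$$I_j=-\int_0^\infty\psi'(t)\,\mu_j(B(x,\sqrt t))\,dt=m_j\,s_j\int_0^\infty\psi(\rho^2)\,\rho^{s_j-1}\,d\rho+o(e_j^2).$$
The last integral vanishes if $s_j$ is replaced by $n$, because $\nabla^2a$ has mean zero. Expanding in $s_j-n$, we obtain
\begin{equation}\label{eqfirst}
I_j=\lambda\,\ell(a)\,e_j^2+o(e_j^2).
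\end{equation}

Next we use the flatness. Only points $y\in B(0,A)$ contribute to $I_j$, and for these $|x''-y''|\le C_Ae_j$. Since $|x-y|^2=|x'-y'|^2+|x''-y''|^2$, Taylor's formula gives
$$I_j=(\nabla^2a)*\bar\mu_j(x')+\int_{B(0,A)}k_a(x'-y')\,|x''-y''|^2\,d\mu_j(y)+O(e_j^4).$$
The functions $(\nabla^2a)*\bar\mu_j$ are uniformly Lipschitz, so replacing $x'$ by $u$ in the first term costs $O(e_j^3)$. By Lemma \ref{lemheight}, the second term divided by $e_j^2$ converges to the integral in \eqref{eqF}. Together with \eqref{eqfirst}, this proves \eqref{eqclaim}.

The claim also holds for $b$. Since
$$b*(\nabla^2a)*\bar\mu_j=a*(\nabla^2b)*\bar\mu_j,$$
we obtain \eqref{eqcomm} on $B(0,A/8)$. As $A$ is arbitrarily large, the lemma follows.
\end{proof}

Notice that no rate of convergence of $\bar\mu_j$ to Lebesgue measure was needed.

\section{A Liouville theorem and the end of the proof of the Main Lemma}\label{secliouville}

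\begin{propo}\label{propoliou}
Let $h:\R^n\to\R^m$ be continuous with polynomial growth, and let $\lambda\in\R$. Suppose that the functions \eqref{eqF} satisfy \eqref{eqcomm}. Then $\lambda=0$ and $h$ is a polynomial.
\end{propo}

Let $\KK$ be the space of real radial Schwartz functions $k$ such that $\wh k$ has compact support in $\R^n\setminus\{0\}$. We regard $\wh k$ as a function of $t=|\xi|$, and write $k_r=r^{-n}k(\cdot/r)$. For $k\in\KK$, we denote by $\wt k$ an element of $\KK$ whose Fourier transform equals $1$ near $\supp\wh k$. The proof of the proposition occupies the next three lemmas.

\begin{lemma}\label{lemspec}
There is $c_n>0$ such that, for every $k\in\KK$, the function
$$h\cdot(k*h)-c_n\,\lambda\int_0^\infty\wh k(t)\,\frac{dt}{t^3}$$
has spectrum contained in $\supp\wh k$. In particular, $h\cdot(k*h)$ is smooth.
\end{lemma}

\begin{proof}
The kernel $k_a$ is determined by $\nabla(\nabla^2a)(z)=2z\,k_a(z)$. On the Fourier side this reads $-t^3\,\wh a(t)=2\,\wh{k_a}{}'(t)$. So, given $k\in\KK$, there is $a\in\KK$ with $k_a=k$ and $\supp\wh a\subset\supp\wh k$.

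Let $\xi\notin\supp\wh k$. Choose a real radial $b$ such that $\wh b(\xi)\neq0$ and $\supp\wh b$ is compact and disjoint from $\supp\wh k$. The two sides of \eqref{eqcomm} have disjoint spectra, so both vanish. Hence $\wh{F_a}$ vanishes near $\xi$, and the spectrum of $F_a$ lies in $\supp\wh k$. Since $\int k=0$,
$$F_a=-2\,h\cdot(k*h)+k*|h|^2-\lambda\,\ell(a).$$
It follows that $h\cdot(k*h)+\lambda\,\ell(a)/2$ has spectrum in $\supp\wh k$.

Away from the origin, the Fourier transform of $\log|z|$ is a negative multiple of $|\xi|^{-n}$. Thus, for some $c_n>0$,
$$\ell(a)=-c_n\int_0^\infty\wh k'(t)\,\frac{dt}{t^2}=-2c_n\int_0^\infty\wh k(t)\,\frac{dt}{t^3}.\qedhere$$
\end{proof}

The next step is the one which uses that $h$ takes values in a space of finite dimension.

\begin{lemma}\label{lemlambda}
We have $\lambda=0$.
\end{lemma}

\begin{proof}
We first show that $h$ is smooth on some open set. For $u\in\R^n$, consider the linear subspace
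$$V(u)=\{k*h(u):k\in\KK\}\subset\R^m.$$
Choose $u_0$ where its dimension $p$ is maximal. There are $k^1,\dots,k^p\in\KK$ such that the smooth vector fields $w_i=k^i*h$ form a basis of $V(u_0)$. By maximality, they form a basis of $V(u)$ for all $u$ in an open neighborhood $U$ of $u_0$.

Let $\varphi$ be real and radial, with $\wh\varphi\in C_c^\infty$ equal to $1$ near the origin, and put $g=h-\varphi*h$. Since $\varphi_r-\varphi\in\KK$,
$$g(u)=\lim_{r\to0}(\varphi_r-\varphi)*h(u)\in V(u).$$
By Lemma \ref{lemspec}, each function $g\cdot w_i$ is smooth. Inverting the Gram matrix of the $w_i$, we see that $g$ is smooth on $U$, and hence so is $h$.

Now fix a non-zero $k\in\KK$ with $\wh k\geq0$, and $\chi\in C_c^\infty(U)$ with $\int\chi=1$. By Lemma \ref{lemspec} there is $c>0$ such that
$$f_r=h\cdot(k_r*h)-c\,\lambda\,r^2$$
has spectrum in $\supp\wh{k_r}$. So $f_r=\wt k_r*f_r$, and
$$c\,\lambda\,r^2=\int h\cdot\bigl(k_r*(\chi h)\bigr)-\int f_r\,(\wt k_r*\chi).$$
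Both $\chi h$ and $\chi$ belong to $C_c^\infty$. Therefore every Schwartz seminorm of $k_r*(\chi h)$ and of $\wt k_r*\chi$ is $O(r^3)$ as $r\to0$. The functions $h$ and $f_r$, $r\le1$, are bounded by a fixed polynomial. Hence $\lambda r^2=O(r^3)$, and $\lambda=0$.
\end{proof}

\begin{lemma}\label{lempoly}
For every $k\in\KK$ we have $k*h=0$. Consequently, $h$ is a polynomial.
\end{lemma}

\begin{proof}
Suppose that $|h(u)|\le C(1+|u|)^q$, and fix $M>n+2q$. Let $W$ be the convolution of $(1+|u|)^{-M}$ with a non-zero, non-negative Schwartz function of compact spectrum. Then $W$ has compact spectrum, $W(u)\approx(1+|u|)^{-M}$, and $|\nabla W|\le CW$. For $R\geq1$ set
$$W_R=W(\cdot/R),\qquad\|f\|_R^2=\int|f|^2\,W_R.$$
We have $W_R(v)\le C(1+|u-v|)^MW_R(u)$ and
\begin{equation}\label{eqW}
|W_R(u)-W_R(v)|\le CR^{-1}(1+|u-v|)^{M+1}\,W_R(u).
\end{equation}
By the first inequality, convolution with a rapidly decreasing function is bounded in the norm $\|\cdot\|_R$, uniformly in $R$.

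Let $k\in\KK$. By Lemmas \ref{lemspec} and \ref{lemlambda} applied to $k*k$, the spectrum of $h\cdot(k*k*h)$ avoids the origin. The spectrum of $W_R$ shrinks to the origin as $R\to\infty$. So for large $R$,
\begin{equation}\label{eqorth}
0=\int W_R\,h\cdot(k*k*h)=\int\bigl(k*(W_Rh)\bigr)\cdot(k*h).
\end{equation}
Put $g=\wt k*h$. Then $k*h=k*g$. Also $k*(W_Rh)=k*(W_Rg)$ for large $R$, because the spectrum of $W_R(h-g)$ avoids $\supp\wh k$. By \eqref{eqW},
$$\bigl|k*(W_Rg)-W_R\,(k*g)\bigr|\le CR^{-1}\,W_R\,(\kappa*|g|),\qquad\kappa(z)=|k(z)|(1+|z|)^{M+1}.$$
Inserting this in \eqref{eqorth} and using the Cauchy--Schwarz inequality, we get
$$\|k*h\|_R\le C_k\,R^{-1}\,\|\wt k*h\|_R\qquad\mbox{for large $R$.}$$

The same estimate applies to $\wt k$, and so on. After $N$ steps we obtain, for large $R$,
$$\|k*h\|_R\le C_{k,N}\,R^{-N}\,\|h\|_R\le C_{k,N}\,R^{-N+q+n/2}.$$
Since $W_R\geq c$ on $B(0,R)$, taking $N>q+n/2$ and letting $R\to\infty$ gives $k*h=0$. Thus $\wh h$ is supported at the origin.
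\end{proof}

\begin{proof}[\bf End of the proof of Main Lemma \ref{mainlemma}]
By Lemma \ref{lemeq}, Proposition \ref{propoliou} applies to the function $h$ of Lemma \ref{lemheight}. So $\lambda=0$, that is, $s_j-n=o(e_j^2)$. Moreover $h$ is a polynomial which grows at most like $|u|^{1+\gamma}$, and hence it is affine.

Let $P_j$ be the graph of $e_jh$. By Lemma \ref{lemheight} (a), the points of $\Sigma_j\cap B(0,1)$ are within $o(e_j)$ of $P_j$. By (a) and (b) together, the points of $P_j\cap B(0,1)$ are within $o(e_j)$ of $\Sigma_j$. Thus $b\beta_{\Sigma_j}(0,1)=o(e_j)$.
\end{proof}

\section{The approximating surfaces $\Sigma^k$ and the measures $\sigma^k$}\label{secmeas}

In this section we prove the following.

\begin{propo}\label{propomeas}
Let $1\le n<d$ and $0<\gamma<1$. There are $\eta,C>0$, depending only on $d$ and $\gamma$, with the following property. Let $\Sigma\subset\R^d$ be closed and non-empty, and let $\ve$ be a $\gamma$-modulus such that
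$$b\beta_\Sigma(x,r)\le\ve(r)\le\eta\qquad\mbox{for all $x\in\Sigma$ and $r\le1$.}$$
Then $\Sigma$ is the support of a Radon measure $\mu$ such that $\Delta^n_\mu(x,r)\le C\ve(r)^2$ for all $x\in\Sigma$ and $r\le10^{-3}$.
\end{propo}

The implication (a)$\Rightarrow$(b) of Theorem \ref{teoflat} follows by applying this to the $\gamma$-modulus $\min(C\ve,\eta)$. The radii $r\geq10^{-3}$ cause no difficulty, since $\Delta^n_\mu\le1$.

Put $r_k=10^{-3}2^{-k}$ and $\ve_k=\ve(r_k)$ for $k\geq0$. Then $\ve_{k+1}\le\ve_k\le2^\gamma\ve_{k+1}$.

\subsection{The surfaces and the projections}

The next construction is standard; see \cite{FMN} and \cite{Na} for similar ones.

\begin{lemma}\label{lemsurf}
There are closed smooth $n$-dimensional submanifolds $\Sigma^k$, contained in the $C\ve_kr_k$-neighborhood of $\Sigma$, with the following property. For each $x\in\Sigma$, both $\Sigma^k$ and $\Sigma^{k+1}$ coincide in $B(x,100r_k)$ with graphs over $P(x,1000r_k)$ of functions $f$ satisfying
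$$|D^mf|\le C\ve_k\,r_k^{1-m},\qquad0\le m\le4.$$
\end{lemma}

\begin{proof}
Rescale so that $r_k=1$. Let $\{z_i\}$ be a maximal $1$-separated subset of $\Sigma$. Let $\{\theta_i\}$ be a partition of unity on $U=\{y:\dist(y,\Sigma)<1\}$, with $\theta_i$ supported in $B(z_i,3)$ and with uniformly bounded derivatives. Denote by $N_i$ the orthogonal projection onto the normal space of $P(z_i,10)$, and set
$$N(y)=\sum_i\theta_i(y)N_i,\qquad V(y)=\sum_i\theta_i(y)\,N_i(y-z_i).$$
Let $\wt N(y)$ be the spectral projection of $N(y)$ for the eigenvalues greater than $1/2$. We define
$$\Sigma^k=\{y\in U:\wt N(y)V(y)=0\}.$$

Let $P$ be any plane which approximates $\Sigma$ bilaterally in $B(x,500)$ with error at most $C\ve_k$. Take coordinates in which $P=\R^n$, and let $N_Py=y''$. For $z_i\in B(x,450)$ we have $|N_i-N_P|+|z_i''|\le C\ve_k$. So on $U\cap B(x,400)$ the functions $N-N_P$ and $V(y)-y''$ have $C^4$ norm at most $C\ve_k$, and the same holds for $\wt N-N_P$.

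As $N_P$ is injective on the range of $\wt N(y)$, the equation of $\Sigma^k$ is equivalent to $N_P\wt N(y)V(y)=0$. This has the form $y''+E(y)=0$, with $\|E\|_{C^4}\le C\ve_k$. The set $U$ contains $\{|y'-x'|\le350,\ |y''|\le1/2\}$. By the implicit function theorem, $\Sigma^k\cap B(x,300)$ is a graph over $P$ with the required bounds. The plane $P(x,1000r_k)$ is admissible in this argument for both $k$ and $k+1$.
\end{proof}

Let $p_k:\Sigma^{k+1}\to\Sigma^k$ be the nearest point projection, and let $Jp_k$ be its Jacobian. Below, derivatives on $\Sigma^k$ are covariant, and $\operatorname{Hess}$ is the covariant Hessian.

\begin{lemma}\label{lemproj}
The map $p_k$ is a diffeomorphism which moves points by at most $C\ve_kr_k$. Moreover,
$$\|dp_k\|\le1+C\ve_k^2,\qquad r_k\,|\nabla dp_k|+r_k\,|\nabla\log Jp_k|+r_k^2\,|\operatorname{Hess}\log Jp_k|\le C\ve_k^2.$$
\end{lemma}

\begin{proof}
Take $r_k=1$, and write $\Sigma^k$ and $\Sigma^{k+1}$ locally as the graphs of $f$ and $g$, as in Lemma \ref{lemsurf}. Then $p_k(u,g(u))=(v,f(v))$, where
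$$v-u+Df(v)^T\bigl(f(v)-g(u)\bigr)=0.$$
The last term has $C^3$ norm at most $C\ve_k^2$. So the equation can be solved uniquely for either variable in terms of the other, and $\|v-u\|_{C^3}\le C\ve_k^2$. This shows that $p_k$ is a diffeomorphism. In these coordinates the two induced metrics are $I+Df^TDf$ and $I+Dg^TDg$, which differ from $I$ by at most $C\ve_k^2$ in $C^3$. The estimates follow.
\end{proof}

\subsection{The transported measures}

Following the construction for curves in \cite{To1}, we set
$$\Pi_k=p_k^{-1},\qquad\sigma^0=\HH^n|_{\Sigma^0},\qquad\sigma^{k+1}=\Pi_{k,\#}\,\sigma^k.$$
Then $\sigma^k=e^{w_k}\,\HH^n|_{\Sigma^k}$, where $w_0=0$ and $w_{k+1}=w_k\circ p_k+\log Jp_k$.

\begin{lemma}\label{lemdens}
If $\eta$ is small enough, then $r_k|\nabla w_k|\le C\ve_k$ and $r_k^2\,|\operatorname{Hess}w_k|\le C\ve_k^2$.
\end{lemma}

\begin{proof}
Let $L_k=r_k\|\nabla w_k\|_\infty$ and $H_k=r_k^2\|\operatorname{Hess}w_k\|_\infty$. By the chain rule and Lemma \ref{lemproj},
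$$L_{k+1}\le\tfrac12(1+C\eta^2)L_k+C\ve_k^2,\qquad H_{k+1}\le\tfrac14(1+C\eta^2)H_k+C\ve_k^2(1+L_k).$$
Divide the first inequality by $\ve_{k+1}$ and the second by $\ve_{k+1}^2$, and use $\ve_k\le2^\gamma\ve_{k+1}$. If $2^{\gamma-1}(1+C\eta^2)<1$, we deduce first that $L_k/\ve_k$ is bounded, and then that $H_k/\ve_k^2$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propomeas}]
The compositions $\Pi_j\circ\dots\circ\Pi_k$ converge uniformly, as $j\to\infty$, to a continuous map $\Phi_k:\Sigma^k\to\Sigma$ which moves points by at most $C\ve_kr_k$. The Radon measure $\mu=\Phi_{k,\#}\,\sigma^k$ does not depend on $k$.

Fix $x\in\Sigma$ and $k\geq0$, and take coordinates in which $P(x,1000r_k)=\R^n$. For $y\in\Sigma^k\cap B(x,10r_k)$, put $y_k=y$ and $y_{j+1}=\Pi_j(y_j)$. By Lemma \ref{lemsurf}, the tangent plane of $\Sigma^j$ at $y_j$ makes an angle at most $C(j-k+1)\ve_k$ with $\R^n$. The vector $y_{j+1}-y_j$ is normal to this plane and has length at most $C\ve_kr_j$. Summing over $j\geq k$, we get
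$$|\Phi_k(y)'-y'|\le C\ve_k^2r_k,\qquad|\Phi_k(y)''-x''|\le C\ve_kr_k.$$
Therefore
$$|\Phi_k(y)-x|^2=|y'-x'|^2+O(\ve_k^2r_k^2).$$
So for $r_k/4\le\rho\le r_k$, the set $\Phi_k^{-1}(B(x,\rho))$ lies, in graph coordinates, between the two balls of $\R^n$ with center $x'$ and radii $(1\pm C\ve_k^2)\rho$.

By Lemmas \ref{lemsurf} and \ref{lemdens}, the density of $\sigma^k$ in these coordinates, for $|u-x'|\le2r_k$, is
$$c\,\bigl(1+\xi\cdot(u-x')+O(\ve_k^2)\bigr),$$
for some $c>0$ and $\xi\in\R^n$. The linear term has zero integral over balls centered at $x'$. Hence
$$\mu(B(x,\rho))=c\,v_n\rho^n\bigl(1+O(\ve_k^2)\bigr)\qquad\mbox{for $r_k/4\le\rho\le r_k$.}$$
This shows that $\supp\mu=\Sigma$, and that $\Delta^n_\mu(x,r)\le C\ve(r)^2$ for $r_k/2<r\le r_k$.
\end{proof}

\section{Proof of Theorem \ref{teogap}: the lower bound}\label{seclower}

Put $\tau(s)=1$ for $s<1$ and $\tau(s)=s-\lfloor s\rfloor$ for $s>1$. Suppose that the lower bound fails. By \eqref{eqtan}, there are non-integers $s_j\in(0,d)$, numbers $\delta_j=o(\tau(s_j))$, and measures $\mu_j$ with $0\in\Sigma_j$ such that
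\begin{equation}\label{eqalmost}
r^{s_j}\le\mu_j(B(x,r))\le(1+\delta_j)\,r^{s_j}\qquad\mbox{for all $x\in\Sigma_j$ and $r>0$.}
\end{equation}
Take distinct points $x,y\in\Sigma_j$ and let $r=|x-y|$. The balls $B(x,r/3)$ and $B(y,r/3)$ are disjoint and contained in $B(x,2r)$. Hence $2\cdot6^{-s_j}\le1+\delta_j$, and so $\liminf s_j>0$.

After passing to a subsequence, $s_j\to s>0$, the measures $\mu_j$ converge to an $s$-uniform measure, and the supports converge. By Theorem \ref{teounif} (a), $s$ is an integer $n\geq1$, and the limit has a flat tangent measure. Condition \eqref{eqalmost} is invariant under translations and normalized dilations. So, by a diagonal argument, we may assume that
$$b\beta_{\Sigma_j}(0,2)\to0.$$

By \eqref{eqalmost}, at all points and scales,
$$\Delta^{s_j}_{\mu_j}\le\delta_j\qquad\mbox{and}\qquad\Delta^n_{\mu_j}\le\delta_j+|s_j-n|.$$
Lemma \ref{lemprop} then shows that
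$$\sup\bigl\{b\beta_{\Sigma_j}(x,r):x\in\Sigma_j\cap B(0,1),\ r\le1\bigr\}\to0.$$
By Theorem \ref{teoreif} (a), for large $j$ the set $\Sigma_j$ contains a topological $n$-ball, and so it has Hausdorff dimension at least $n$. Its dimension is $s_j$, by \eqref{eqalmost}. Thus $s_j>n$, and $\tau(s_j)=s_j-n$ for large $j$.

Put $e_j=(s_j-n)^{1/2}$, so that $\delta_j=o(e_j^2)$. We apply Proposition \ref{propoflat} with $\gamma=1/2$ and the constant modulus $2e_j$. It gives
$$b\beta_{\Sigma_j}(x,r)\le Ce_j\qquad\mbox{for $x\in\Sigma_j\cap B(0,1/2)$ and $r\le e_j^2$.}$$
After a dilation by the factor $e_j^{-3}$, the measures $\mu_j$ satisfy (i) and (ii) of the Main Lemma. We conclude that $s_j-n=o(e_j^2)$, which contradicts the definition of $e_j$. \qed

\section{Proof of Theorem \ref{teogap}: the upper bound}\label{secupper}

If $\nu$ is a measure in $\R^p$ and $\mathcal L^m$ is Lebesgue measure in $\R^m$, then
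$$(\nu\times\mathcal L^m)\bigl(B((x,w),r)\bigr)=\int_{|v|\le r}\nu\bigl(B(x,\sqrt{r^2-|v|^2})\bigr)\,dv.$$
Hence
\begin{equation}\label{eqprod}
\Lambda(s+m,d)\le\Lambda(s,p)\qquad\mbox{if $p+m\le d$.}
\end{equation}

For $0<t<1$, consider the Cantor set in $[0,1]$ with two pieces of ratio $2^{-1/t}$. Its natural measure satisfies $r^t/2\le\nu(B(x,r))\le8r^t$ for $x\in\supp\nu$ and $r\le1$. By \eqref{eqprod}, $\Lambda(s,d)\le16$ for all non-integer $s<d$. So it remains to prove that
$$\Lambda(1+t,2)\le1+Ct\qquad\mbox{for small $t>0$.}$$
We use a von Koch curve with a small angle.

\begin{lemma}\label{lemkoch}
Let $\theta>0$ be small, and define $s$ by $2^{1/s}=2\cos\theta$. There is a map $z:[0,1]\to\mathbb C$ such that
$$|z(v)-z(u)|=|v-u|^{1/s}\bigl(1+O(\theta^2)\bigr)\qquad\mbox{for all $u,v\in[0,1]$.}$$
\end{lemma}

\begin{proof}
Let $\rho_j$ be the Rademacher function which equals $1$ on the left half and $-1$ on the right half of each dyadic interval of length $2^{1-j}$. Set
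$$\phi_k=\theta\sum_{j=1}^k(-1)^j\rho_j,\qquad z_k(u)=(\cos\theta)^{-k}\int_0^ue^{i\phi_k},\qquad q=\frac1{2\cos\theta}.$$
Because of the alternating signs, every jump of $\phi_k$ is at most $4\theta$ in modulus. We have $z_{k+1}'=(1\pm i\tan\theta)\,z_k'$, with opposite signs on the two halves of each dyadic interval of length $2^{-k}$. So on such an interval $z_{k+1}-z_k$ is a real multiple of $ie^{i\phi_k}$, of modulus at most $\theta q^k$. As $q\le2/3$, the maps $z_k$ converge uniformly to a map $z$.

Let $2^{-k-1}<v-u\le2^{-k}$, and let $\phi$ be a value of $\phi_k$ on $(u,v)$. On this interval $|\phi_j-\phi|\le(j-k+4)\theta$ for all $j\geq k$. Write $z=z_k+\sum_{j\geq k}(z_{j+1}-z_j)$. Then
\begin{align*}
\operatorname{Re}\bigl[e^{-i\phi}(z(v)-z(u))\bigr]&=(\cos\theta)^{-k}(v-u)+O(\theta^2q^k),\\
\operatorname{Im}\bigl[e^{-i\phi}(z(v)-z(u))\bigr]&=O(\theta q^k).
\end{align*}
Since $q^k\approx(\cos\theta)^{-k}(v-u)$, it follows that
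$$|z(v)-z(u)|=(\cos\theta)^{-k}(v-u)\bigl(1+O(\theta^2)\bigr).$$
Finally, $2^{1-1/s}=1/\cos\theta$, so $(v-u)^{1/s-1}$ lies between $(\cos\theta)^{-k}$ and $(\cos\theta)^{-k-1}$.
\end{proof}

Let $\nu$ be the image under $z$ of Lebesgue measure on $[0,1]$. By Lemma \ref{lemkoch}, for $0<u<1$ and all small $r$,
$$\nu(B(z(u),r))=2r^s\bigl(1+O(\theta^2)\bigr).$$
As $\theta$ varies, $s-1\approx\theta^2$ takes every small positive value. Thus $\Lambda(1+t,2)\le1+Ct$ for small $t>0$, and Theorem \ref{teogap} follows from \eqref{eqprod}. \qed

\begin{thebibliography}{CGLT}

\bibitem[CGLT]{CGLT} V. Chousionis, J. Garnett, T. Le and X. Tolsa, {\em Square functions and uniform rectifiability}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[DKT]{DKT} G. David, C. Kenig and T. Toro, {\em Asymptotically optimally doubling measures and Reifenberg flat sets with vanishing constant}, Comm. Pure Appl. Math. 54 (2001), 385--449.

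\bibitem[DT]{DT} G. David and T. Toro, {\em Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[DL]{DL} C. De Lellis, {\em Rectifiable sets, densities and tangent measures}, European Mathematical Society, Z\"urich, 2008.

\bibitem[DM]{DM} G. Del Nin and A. Merlo, {\em Marstrand's density theorem for arbitrary norms in the plane}, arXiv:2508.15400.

\bibitem[FMN]{FMN} C. Fefferman, S. Mitter and H. Narayanan, {\em Testing the manifold hypothesis}, J. Amer. Math. Soc. 29 (2016), 983--1049.

\bibitem[Go]{Go} L. Gorbunov, {\em A version of Marstrand's theorem on a discrete metric space}, arXiv:2601.21434.

\bibitem[KT]{KT} C. Kenig and T. Toro, {\em Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. 150 (1999), 369--454.

\bibitem[KP]{KP} O. Kowalski and D. Preiss, {\em Besicovitch-type properties of measures and submanifolds}, J. Reine Angew. Math. 379 (1987), 115--151.

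\bibitem[Mar]{Mar} J. M. Marstrand, {\em The $(\varphi,s)$ regular subsets of $n$-space}, Trans. Amer. Math. Soc. 113 (1964), 369--392.

\bibitem[Mat]{Mat} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Na]{Na} A. Naber, {\em Lecture notes on rectifiable Reifenberg for measures}, arXiv:1812.07564.

\bibitem[Pr]{Pr} D. Preiss, {\em Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

\bibitem[PTT]{PTT} D. Preiss, X. Tolsa and T. Toro, {\em On the smoothness of H\"older doubling measures}, Calc. Var. Partial Differential Equations 35 (2009), 339--363.

\bibitem[Si]{Si} L. Simon, {\em Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem[To1]{To1} X. Tolsa, {\em Rectifiable measures, square functions involving densities, and the Cauchy transform}, Mem. Amer. Math. Soc. 245 (2017).

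\bibitem[To2]{To2} X. Tolsa, {\em Uniform measures and uniform rectifiability}, J. Lond. Math. Soc. 92 (2015), 1--18.

\bibitem[TT]{TT} X. Tolsa and T. Toro, {\em Rectifiability via a square function and Preiss' theorem}, Int. Math. Res. Not. (2015), 4638--4662.

\end{thebibliography}

\end{document}
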